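# Leray's flux problem for planar steady flows with variable density and viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Liao proved that the stationary inhomogeneous Navier–Stokes equations with density-dependent viscosity have a weak solution of Frolov's form in a simply connected planar $C^{1,1}$ domain. We prove this in every bounded Lipschitz domain, with arbitrarily large fluxes through the boundary components. We also solve the problem with prescribed inflow density in several cases, including all two-fluid flows. For constant density we recover the planar theorems of Korobkov–Pileckas–Russo and Zhang, which the proof does not use.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain. Let $\Omega_0,\dots,\Omega_N$ be the components of $\mathbb R^2\setminus\overline\Omega$, with $\Omega_0$ unbounded, and put $\Gamma_j=\partial\Omega_j$. We call $\Omega_1,\dots,\Omega_N$ the *holes*. With $Su=\nabla u+\nabla u^T$, we study

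$$
\operatorname{div}(\rho u\otimes u)-\operatorname{div}(b(\rho)Su)+\nabla\Pi=f,\qquad
\operatorname{div}u=\operatorname{div}(\rho u)=0,\qquad u|_{\partial\Omega}=a. \tag{1}
$$

Throughout, $a\in H^{1/2}(\partial\Omega;\mathbb R^2)$, $f\in H^{-1}(\Omega;\mathbb R^2)$, and $b$ is continuous with $0<\mu_*\le b\le\mu^*$. The fluxes satisfy the necessary condition

$$
F_0+\dots+F_N=0,\qquad F_j=\int_{\Gamma_j}a\cdot n\,ds .
$$

A *weak solution* is a pair $\rho\in L^\infty(\Omega;[0,\infty))$, $u\in H^1(\Omega;\mathbb R^2)$ with trace $a$ that satisfies the equations in distributions for some $\Pi\in L^2$. It has *Frolov's form* if $u=\nabla^\perp\Phi=(\partial_2\Phi,-\partial_1\Phi)$ and $\rho=\eta(\Phi)$.

### Known results

For constant viscosity, solutions of Frolov's form were constructed by Frolov [F] and, with discontinuous density, by Santos [S]. He and Liao [HL] allowed variable viscosity and any bounded $\eta$ in simply connected $C^{1,1}$ domains. They noted that their argument extends to multiply connected domains if **every $F_j$ vanishes**. Zimmermann [Zi] added odd viscosity, again in simply connected $C^{1,1}$ domains.

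For **constant density and viscosity**, solvability with arbitrary fluxes is Leray's problem [L]. Korobkov, Pileckas and Russo [KPR] solved it in planar $C^2$ domains. Zhang [Zh] recently extended their theorem to Lipschitz domains with $H^{1/2}$ boundary data and $H^{-1}$ forces.

I know of no general existence theorem with nonconstant density and large nonzero fluxes $F_j$, even for constant viscosity in a doubly connected domain.

### New results

If some $F_j\neq0$, the stream function $\Phi$ is multivalued. Its branches differ by elements of $G=\sum_j\mathbb ZF_j$. We normalize $\Phi$ by prescribing its value at one point of $\Gamma_0$. The function $\eta(\Phi)$ is well defined when $\eta$ is $G$-periodic.

**Theorem 1.** *Let $\eta:\mathbb R\to[0,\infty)$ be bounded and Borel, with $\eta(\cdot+F_j)=\eta$ for all $j$. Then (1) has a weak solution with $\rho=\eta(\Phi)$.*

There is no smallness, sign or symmetry assumption. The case $N=0$ contains the existence theorem of [HL]. The case $\eta\equiv1$ is the planar theorem of [Zh].

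A $G$-periodic $\eta$ can be essentially nonconstant only if the fluxes are commensurable, which is automatic for $N\le1$. The second theorem has no such restriction. It prescribes the density on the inflow set $\Sigma_-=\{a\cdot n<0\}$, which we assume has positive length. We say that $\rho$ has *inflow value* $\rho_0$ if there is a *trace* $\rho_b\in L^\infty(\partial\Omega)$, equal to $\rho_0$ on $\Sigma_-$, such that

$$
\int_\Omega\rho u\cdot\nabla\varphi=\int_{\partial\Omega}\rho_b\,\varphi\,a\cdot n\,ds
\qquad\text{for all }\varphi\in C^1(\mathbb R^2). \tag{2}
$$

**Theorem 2.** *Let $0\le\rho_0\in L^\infty(\Sigma_-)$ have essential range $K$. Then (1) has a weak solution with inflow value $\rho_0$ and with $\rho\in K$ a.e., in each of the following cases.*

* **(a)** *$1/b$ agrees on $K$ with an affine function.*
* **(b)** *$a\cdot n=0$ on all but at most two boundary components.*
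* **(c)** *$a\cdot n\le0$ outside one component $\Gamma_{j_0}$, and*
$$\langle\rho_0\rangle_J=\langle\rho_0\rangle_{J'}\ \Longrightarrow\ \langle1/b(\rho_0)\rangle_J=\langle1/b(\rho_0)\rangle_{J'}$$
*for all nonempty $J,J'\subset\{j\ne j_0:F_j\ne0\}$. Here $\langle\cdot\rangle_J$ is the mean over $\bigcup_{j\in J}\Gamma_j$ with respect to $|a\cdot n|\,ds$.*
* **(d)** *$\|\rho_0\|_\infty\sum_j|F_j|<c_\Omega\mu_*$, where $c_\Omega>0$ depends only on $\Omega$.*

Cases (a)–(c) allow arbitrarily large fluxes. Case (a) covers every inflow density when the viscosity is constant. It also covers **every two-fluid flow**, meaning that $\rho_0$ takes two values, with arbitrary viscosity ratio. Case (b) covers all data in doubly connected domains. The implication in (c) holds for all $\rho_0$ outside finitely many closed hyperplanes.

I do not know whether the conclusion of Theorem 2 holds for all data when there are three or more permeable components.

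### Method

We use Leray's contradiction argument, in which normalized solutions converge to an Euler flow. As in [KPR], we use Bernoulli's law and the level-set theorem of Bourgain, Korobkov and Kristensen [BKK]. The proofs in [KPR, Zh] then rely on the elliptic equation for the total head pressure, which is unavailable for discontinuous coefficients.

Instead, we test the momentum equation with the velocity times a weight that is almost constant along streamlines. We choose the weight to cancel the flux term. Integration along closed streamlines goes back to Prandtl and Batchelor [Ba]. The weight also oscillates with the viscosity, in the spirit of the Murat–Tartar test functions [T].

Sections 3.2 and 5 are needed only for Theorem 2.

### Conventions

Let $V=\{w\in H^1_0(\Omega;\mathbb R^2):\operatorname{div}w=0\}$, with norm $\|\nabla w\|_2$. Extended by zero, each $w\in V$ equals $\nabla^\perp\psi$ for a unique $\psi\in H^2(\mathbb R^2)$ that vanishes on $\Omega_0$. This $\psi$ is constant on each hole. Weak convergence in $V$ implies convergence of the stream functions uniformly and in $W^{1,q}$ for all $q<\infty$.

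Let $A\in H^1(\Omega)\cap C^\infty(\Omega)$ be the solenoidal Stokes extension of $a$. Fix points $z_j\in\Omega_j$. If $m_0+\dots+m_N=0$, then

$$
Y_m=-\frac1{2\pi}\sum_{j\ge1}m_j\nabla\log|x-z_j|
$$

is smooth and solenoidal on $\overline\Omega$, with flux $m_j$ through $\Gamma_j$.

Sobolev functions are identified with their precise representatives. For Bogovskii's right inverse of the divergence, Nečas's inequality and Stokes regularity, see [G].

## 2. Functions constant on streamlines

Fix $v=\nabla^\perp\psi\in V$. The following result is proved in [BKK] for $W^{2,1}$ functions.

**Theorem A.** *For a.e. $t$, the set $\psi^{-1}(t)$ is a finite disjoint union of $C^1$ Jordan curves. All its points are Lebesgue points of $\nabla\psi$, and $\nabla\psi$ restricts to a continuous, nowhere vanishing normal field on it.*

Let $T$ be a Borel set of such values that has full measure and is disjoint from $\psi(\partial\Omega)$. We freely remove further null sets from $T$. A *curve* will mean a component $C$ of $\psi^{-1}(t)$ with $t\in T$. Curves lie in $\Omega$. Put

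$$
\mathcal R=\psi^{-1}(T),\qquad \int(\cdots)\,dC=\int_T\sum_{C\subset\psi^{-1}(t)}(\cdots)\,dt .
$$

The coarea formula for Sobolev functions [MSZ] reads

$$
\int_\Omega F|v|\,dx=\int\oint_CF\,ds\,dC. \tag{3}
$$

In particular, $\mathcal R=\{v\ne0\}$ up to a null set, and $\nabla v=0$ a.e. outside $\mathcal R$. A *curve function* is a measurable function that agrees a.e. on $\mathcal R$ with a function constant on every curve.

Let $\mathcal A$ be the linear span of the functions

$$
h=1_U\,\gamma(\psi),\qquad U\Subset\Omega\text{ open},\quad \gamma\in C_c^\infty(\mathbb R),\quad \operatorname{supp}\gamma\cap\psi(\partial U)=\emptyset .
$$

These are curve functions. If $w_k=\nabla^\perp\psi_k\rightharpoonup v$ in $V$, define $h_k$ by replacing $\psi$ with $\psi_k$ in a fixed representation of $h\in\mathcal A$. For large $k$ the support condition persists. Thus $h_k$ has compact support in $\Omega$, and

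$$
w_k\cdot\nabla h_k=0,\qquad h_k\to h\ \text{ in }W^{1,q}\text{ for all }q<\infty. \tag{4}
$$

**Lemma 3.**

1. *For Borel $F\ge0$, the map $C\mapsto\oint_CF\,ds$ defines a measurable function on $\mathcal R$.*
2. *$\int 1\,dC<\infty$.*
3. *Let $O\subset\Omega$ be open, $\theta\in L^2(O)$, and $\operatorname{div}(\theta v)=0$ in $O$. For a.e. $t$, the function $\theta$ is $\mathcal H^1$-a.e. constant on each component of $O\cap\psi^{-1}(t)$. If $O=\Omega$, then $\theta$ is a curve function.*
4. *Let $D\in L^1$ vanish outside $\mathcal R$, and suppose $\int hD=0$ for all $h\in\mathcal A$. Then $\oint_CD/|v|\,ds=0$ for a.e. curve. Hence $\int HD=0$ for every curve function $H$ with $HD\in L^1$.*
5. *If $W\ge1$ is a curve function with $\int W\,dC<\infty$, then $\mathcal A$ is dense in the space $L^2(W\,dC)$ of curve functions.*

*Proof.* Let $\mathcal U$ be the countable family of finite unions of rational discs compactly contained in $\Omega$. Each curve $C\subset\psi^{-1}(t)$ is *isolated* by some $U\in\mathcal U$, in the sense that $\overline U\cap\psi^{-1}(t)=C\subset U$.

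(1) The function $I_U(t)=\int_{U\cap\psi^{-1}(t)}F\,ds$ is measurable. The integral over the curve through $x$ is the infimum of $I_U(\psi(x))$ over those $U\in\mathcal U$ with $x\in U$ and $\psi(x)\notin\psi(\partial U)$.

(2) Mollifications $v_i$ converge to $v$ at every point of $\mathcal R$, and $\int|\nabla v_i-\nabla v||v|\to0$. By (3), a subsequence of $\nabla v_i$ converges to $\nabla v$ in $L^1(C)$ for a.e. $C$. On such a curve the unit tangent $v/|v|$ is absolutely continuous, with derivative bounded by $|\nabla v|/|v|$. Its total variation is at least $2\pi$. Therefore $2\pi\int 1\,dC\le\int|\nabla v|$.

(3) Test with $\gamma(\psi)\varphi$, where $\gamma\in C_c^\infty(\mathbb R)$ and $\varphi\in C^1_c(O)$. The coarea formula gives $\int_{\psi^{-1}(t)}\theta\,\partial_s\varphi\,ds=0$ for a.e. $t$. Using a countable dense family of $\varphi$, we can take the exceptional set independent of $\varphi$. The assertion follows.

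(4) For each $U\in\mathcal U$, varying $\gamma$ gives $\int_{U\cap\psi^{-1}(t)}D/|v|\,ds=0$ for a.e. $t\notin\psi(\partial U)$. Now take $U$ isolating $C$. The last assertion follows from the coarea formula.

(5) If $H$ is orthogonal to $\mathcal A$, apply part 4 to $D=HW|v|/\operatorname{length}(C)$. This gives $H=0$. ∎

**Lemma 4.** *For every bounded curve function $h$ there is a unique continuous function $Ph$ on $\mathbb R^2$ that vanishes on $\Omega_0$ and satisfies $\nabla Ph=h\nabla\psi$. It is a curve function, and*

$$
\|Ph\|_\infty\le\int|h|\,dC .
$$

*Proof.* By (3), $hv$ is solenoidal in $\mathbb R^2$. So $Ph$ exists and lies in $W^{1,q}$ for all $q<\infty$. It is a curve function by Lemma 3(3). Given $\varphi\in C_c^\infty(\mathbb R^2)$, choose a smooth field $Y$ with $\operatorname{div}Y=\varphi$. Then

$$
\Big|\int Ph\,\varphi\Big|=\Big|\int h\oint_CY\cdot\frac{\nabla\psi}{|v|}\,ds\,dC\Big|\le\|\varphi\|_1\int|h|\,dC
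$$

by the divergence theorem inside each curve. ∎

## 3. Reduction to an a priori bound

A *density rule* is a map $u\mapsto\rho[u]\in L^\infty(\Omega;[0,\rho^*])$ on $A+V$ such that, for every continuous $\beta$:

* **(R1)** $\operatorname{div}(\beta(\rho[u])u)=0$;
* **(R2)** if $u_k\rightharpoonup u$ in $H^1$, then $\beta(\rho[u_k])u_k\to\beta(\rho[u])u$ in distributions.

### 3.1. The Frolov rule

Put $\rho[u]=\eta(\Phi)$. Let $B$ be a primitive of $\beta\circ\eta$; it is Lipschitz. For any local branch of $\Phi$ we have $\beta(\rho[u])u=\nabla^\perp B(\Phi)$, because $\nabla\Phi=0$ a.e. on the preimage of a null set. This gives (R1). Uniform convergence of the stream functions gives (R2).

### 3.2. The inflow rule

We use Boyer's extension of the DiPerna–Lions theory to Lipschitz domains with inflow ([Bo]; see also [BF, Chapter VI]).

**Theorem B.** *Let $u\in A+V$. Every bounded solution of $\partial_t\varrho+\operatorname{div}(\varrho u)=0$ in $(0,\tau)\times\Omega$ lies in $C([0,\tau];L^1)$. It has a bounded lateral trace $\varrho_b$, unique where $a\cdot n\ne0$, for which Green's formula holds. For $\beta\in C^1$, the function $\beta(\varrho)$ is a solution with trace $\beta(\varrho_b)$. Bounded initial data and bounded data on $\Sigma_-$ determine exactly one bounded solution.*

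By uniform approximation, continuous $\beta$ are allowed. In particular, if $(\rho,\rho_b)$ satisfies (2), then so does $(\beta(\rho),\beta(\rho_b))$. By density, test functions in $W^{1,4}(\Omega)$ are allowed.

The inflow value does not determine the density on closed streamlines. Define the *eddy set* $E(u)$ as follows. A point $x$ belongs to $E(u)$ if there are an open set $U$ with $x\in U\Subset\Omega$ and a single-valued stream function $\Phi$ of $u$ near $\overline U$ such that $\Phi(x)\notin\Phi(\partial U)$. The set $E(u)$ is open.

**Lemma 5.** *If $\theta\in L^\infty(\Omega)$ has inflow value $0$ and vanishes on $E(u)$, then $\theta u=0$.*

*Proof.* Apply (2) to $\theta^2$ with $\varphi=1$. This gives $\theta_b\,a\cdot n=0$. Hence $1_\Omega\theta u=\nabla^\perp\Psi$ in $\mathbb R^2$, where $\Psi$ is continuous and constant on each $\overline{\Omega_j}$. Also $\operatorname{div}(\Psi u)=0$ in $\Omega$.

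Cover $\Omega$ by countably many discs compactly contained in it. On each disc choose a branch of $\Phi$, cut it off outside the disc, and apply Theorem A and Lemma 3(3). Since $G$ is countable, we obtain a $G$-invariant null set $Z\subset\mathbb R$ with the following property. Every level set of a local branch with value outside $Z$ is an embedded $C^1$ one-manifold, oriented by $u$, on which $\Psi$ is locally constant.

By the coarea formula, a.e. point $x$ with $\theta u(x)\ne0$ satisfies two conditions: $\Phi(x)\notin Z$, and $\Psi^{-1}(\Psi(x))$ is a compact subset of $\Omega$ of finite length. Follow the level line of $\Phi$ from such a point at unit speed. It stays in that compact set, so it continues indefinitely. The set has finite length, so the line meets itself. By the local manifold structure it is periodic, and hence a Jordan curve $C$ through $x$.

The continued branch of $\Phi$ is constant along $C$, so it is single-valued on an annular neighbourhood of $C$. Near $C$, its level set is exactly $C$. Thus $x\in E(u)$. Since $\theta=0$ on $E(u)$, the set $\{\theta u\ne0\}$ is null. ∎

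**Lemma 6.** *Let $\rho_c=\min K$. For $u\in A+V$ there is a unique $\rho[u]$ with inflow value $\rho_0$ that equals $\rho_c$ on $E(u)\cup\{u=0\}$. It takes values in $K$, as does its trace where $a\cdot n\neq0$. The map $u\mapsto\rho[u]$ is a density rule.*

*Proof.* Uniqueness follows from Lemma 5.

For existence, let $\varrho$ solve the evolution problem with initial value $\rho_c$ and inflow value $\rho_0$. Green's formula for $\operatorname{dist}(\varrho,K)$, with test function $1$, shows that $\varrho$ and its trace take values in $K$.

Given $x\in E(u)$, test with $1_U\gamma(\Phi)$, where $\gamma\ge0$ is smooth, positive at $\Phi(x)$, and zero near $\Phi(\partial U)$. This gives $\int_U(\varrho(t)-\rho_c)\gamma(\Phi)=0$. Hence $\varrho=\rho_c$ on $E(u)$.

A weak-$*$ limit of $\tau^{-1}\int_0^\tau(\varrho,\varrho_b)\,dt$ as $\tau\to\infty$ satisfies (2). Redefining it as $\rho_c$ on $\{u=0\}$ gives $\rho[u]$. Lemma 5, applied to $\operatorname{dist}(\rho[u],K)$, gives the assertion about its values.

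Property (R1) follows from Theorem B. For (R2), write $u_k-u=\nabla^\perp\phi_k$ with $\phi_k\to0$ uniformly. Every point of $E(u)$ then has a neighbourhood contained in $E(u_k)$ for large $k$. So any weak-$*$ limit of $\beta(\rho[u_k])$ equals $\beta(\rho_c)$ on $E(u)$. It also has inflow value $\beta(\rho_0)$. By Lemma 5, it equals $\beta(\rho[u])$ on $\{u\ne0\}$. ∎

### 3.3. Continuation

Fix one of the two rules. For $w,\varphi\in V$ and $\lambda\in[0,1]$, put $u=A+w$, $\rho=\rho[u]$, and

$$
\langle\mathcal N_\lambda(w),\varphi\rangle=\frac12\int b(\rho)Su:S\varphi-\lambda\int\rho u\otimes u:\nabla\varphi-\langle f,\varphi\rangle .
$$

**Proposition 7.** *Under the hypotheses of Theorem 1 or Theorem 2, with the corresponding rule, the zeros of $\mathcal N_\lambda$ are bounded in $V$ uniformly in $\lambda\in[0,1]$.*

*Proof of Theorems 1 and 2, assuming Proposition 7.* Suppose $u_k\rightharpoonup u$ in $A+V$, and put $\rho_k=\rho[u_k]$. Applying (R2) with $\beta(s)=s$ and $\beta(s)=s^2$ gives $\rho_k\to\rho$ in $L^2(\{u\ne0\})$. Since $Su=0$ a.e. on $\{u=0\}$,

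$$
b(\rho_k)Su\to b(\rho)Su,\qquad \rho_ku_k\otimes u_k\to\rho u\otimes u\qquad\text{in }L^2(\Omega). \tag{5}
$$

In particular, $(\lambda,w)\mapsto\mathcal N_\lambda(w)\in V'$ is continuous. It is also bounded on bounded sets.

Let $V_i$ be increasing finite-dimensional subspaces with dense union. Consider a bounded sequence $w_k\in V_{i_k}$, with $i_k\to\infty$, such that $\mathcal N_{\lambda_k}(w_k)$ vanishes on $V_{i_k}$. Pass to a subsequence with $w_k\rightharpoonup w$ and $\lambda_k\to\lambda$. Approximating $w$ by elements of $V_{i_k}$ gives $\langle\mathcal N_{\lambda_k}(w_k),w_k-w\rangle\to0$. By (5),

$$
\int b(\rho_k)|S(w_k-w)|^2\to0 .
$$

So $w_k\to w$ strongly, and $\mathcal N_\lambda(w)=0$.

Choose a radius larger than the bound in Proposition 7, and so large that $\langle\mathcal N_0(w),w\rangle>0$ on the sphere of that radius. By the preceding paragraph, for large $i$ the Galerkin problem in $V_i$ has no solution on this sphere for any $\lambda$. Its Brouwer degree in the ball is $1$ at $\lambda=0$, hence also at $\lambda=1$. The resulting Galerkin solutions have a subsequence converging to a zero of $\mathcal N_1$. This zero is the required weak solution. ∎

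Sections 4–6 prove Proposition 7.

## 4. The Euler limit

Suppose $\mathcal N_{\lambda_k}(\tilde w_k)=0$ and $\nu_k=\|\nabla\tilde w_k\|_2^{-1}\to0$. Set

$$
w_k=\nu_k\tilde w_k=\nabla^\perp\psi_k,\qquad u_k=w_k+\nu_kA,
$$
$$
\rho_k=\rho[A+\tilde w_k],\qquad r_k=\lambda_k\rho_k,\qquad \mu_k=b(\rho_k),\qquad\kappa_k=1/\mu_k .
$$

By (R1), the fields $\rho_ku_k$ and $\kappa_ku_k$ are solenoidal. There are $p_k\in L^2$ of mean zero such that, for all $\varphi\in H^1_0$,

$$
\nu_k\int\mu_kSu_k:\nabla\varphi+\int r_k(u_k\cdot\nabla u_k)\cdot\varphi-\int p_k\operatorname{div}\varphi=\nu_k^2\langle f,\varphi\rangle. \tag{6}
$$

The fields $r_ku_k\cdot\nabla u_k=\operatorname{div}(r_ku_k\otimes u_k)$ are bounded in $L^{3/2}$, hence precompact in $H^{-1}$. By Nečas's inequality, $(p_k)$ is precompact in $L^2$. Passing to a subsequence, we may assume:

* $\lambda_k\to\lambda$, and $p_k\to p$ in $L^2$;
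* $w_k\rightharpoonup v=\nabla^\perp\psi$ in $V$, so that $u_k,w_k\to v$ in $L^q$ for all $q<\infty$;
* $\rho_k\to\bar\rho$ and $\kappa_k\to\bar\kappa$ weakly-$*$ in $L^\infty$;
* $\frac12\mu_k|Sw_k|^2dx\to\mathfrak m$ weakly-$*$ as measures on $\overline\Omega$.

Put $r=\lambda\bar\rho$ and $\hat\mu=1/\bar\kappa$. Then

$$
\mathfrak m(\overline\Omega)\ge\mu_*,\qquad \mathfrak m\ge\tfrac12\hat\mu|Sv|^2dx. \tag{7}
$$

The first inequality follows from $\frac12\|Sw_k\|_2^2=\|\nabla w_k\|_2^2=1$. For the second, pass to the limit in $\mu_k|Sw_k|^2\ge2Sw_k:M-\kappa_k|M|^2$ with $M=\hat\mu Sv$.

The limit satisfies

$$
\operatorname{div}(\bar\rho v)=\operatorname{div}(\bar\kappa v)=0,\qquad r\,v\cdot\nabla v+\nabla p=0. \tag{8}
$$

Hence $p\in W^{1,q}(\Omega)$ for $q<2$, and $H=p+\frac12r|v|^2\in L^2$ satisfies $\operatorname{div}(Hv)=0$. We now apply Section 2 to $v$. By Lemma 3(3), $\bar\rho$, $\bar\kappa$ and $H$ are curve functions.

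**Small fluxes.** This step is Leray's classical argument. Taking $\varphi=w_k/\nu_k$ in (6) gives

$$
\mathfrak m(\overline\Omega)=-\int r(v\cdot\nabla A)\cdot v=\int r(v\cdot\nabla v)\cdot A .
$$

With $F=(F_0,\dots,F_N)$, write $A-Y_F=\nabla^\perp\phi$, where $\phi\in H^2(\Omega)$. Let $d=\operatorname{dist}(\cdot,\partial\Omega)$. Choose smooth cutoffs $\zeta_\delta$ equal to $1$ near $\partial\Omega$, supported in $\{d<\delta\}$, with $|\nabla\zeta_\delta|\le c/\delta$.

By (8), we may replace $A$ in the last integral by $Y_F+\nabla^\perp(\zeta_\delta\phi)$, since the difference lies in $V$. Hardy's inequality gives $v/d\in L^2$, so $|v||\nabla(\zeta_\delta\phi)|\to0$ in $L^2$. Therefore

$$
\mu_*\le\int r(v\cdot\nabla v)\cdot Y_F\le c_\Omega^{-1}\lambda\rho^*\sum_j|F_j| .
$$

This is a contradiction in case (d), and whenever all $F_j$ vanish. From now on, **$\lambda>0$ and some $F_j\ne0$**.

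For a curve $C$, let $J(C)$ be the set of indices of the holes inside $C$. The divergence theorem gives

$$
\mathcal F(C):=\oint_CA\cdot\frac{\nabla\psi}{|v|}\,ds=\pm\sum_{j\in J(C)}F_j. \tag{9}
$$

**Lemma 8.** *For a.e. curve, $\bar\rho(C)$ depends only on $J(C)$. Moreover, $\bar\kappa$ is a function of $\bar\rho$ a.e. on $\mathcal R$.*

*Proof.* Let $\beta(s)$ be either $s$ or $1/b(s)$, and let $\bar\beta$ be the weak-$*$ limit of $\beta(\rho_k)$.

*The Frolov rule.* The function $\beta\circ\eta$ has a nonzero period. So $\beta\circ\eta=\beta_0+\chi'$, where $\beta_0$ is constant and $\chi$ is bounded and Lipschitz. If $\Phi_k$ is a local branch of the stream function of $A+\tilde w_k$, then

$$
(\beta(\rho_k)-\beta_0)u_k=\nu_k\nabla^\perp\chi(\Phi_k)\to0
$$

in distributions. Thus $\bar\rho$ and $\bar\kappa$ are constant on $\mathcal R$.

*The inflow rule.* First suppose $\mathcal F(C)=0$. Then $A=\nabla^\perp\phi$ on an annular neighbourhood of $C$, and $\psi_k+\nu_k\phi\to\psi$ locally uniformly there. Choose an isolating set for $C$ compactly contained in this neighbourhood. It shows that a fixed neighbourhood of $C$ lies in $E(A+\tilde w_k)$ for large $k$. Hence $\bar\beta=\beta(\rho_c)$ a.e. on the union of all such curves.

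To treat the other curves, put

$$
m_j^k=\int_{\Gamma_j}\beta((\rho_k)_b)\,a\cdot n\,ds .
$$

These numbers are bounded and sum to zero. Pass to a subsequence with $m^k\to m$.

For $h\in\mathcal A$, (4) gives $h_k\nabla\psi_k=\nabla\phi_k$, with $\phi_k$ constant on each $\Gamma_j$. Use $\phi_k$ in (2) for $\beta(\rho_k)$. Since $\tilde w_k\cdot\nabla\phi_k=0$,

$$
\int\beta(\rho_k)A\cdot\nabla\phi_k=\sum_jm_j^k\,\phi_k|_{\Gamma_j}=\int Y_{m^k}\cdot\nabla\phi_k .
$$

In the limit, $\int h(\bar\beta A-Y_m)\cdot\nabla\psi=0$. By Lemma 3(4),

$$
\bar\beta(C)\sum_{j\in J(C)}F_j=\sum_{j\in J(C)}m_j\qquad\text{for a.e. }C. \tag{10}
$$

This proves the first assertion. Note that (10) also holds with $J(C)$ replaced by its complement in $\{0,\dots,N\}$.

In case (a), $\bar\kappa$ is an affine function of $\bar\rho$, because $\rho_k\in K$.

For (b) and (c), recall that $\rho_k\ge\rho_c$. On $\{\bar\rho=\rho_c\}$ we therefore have $\rho_k\to\rho_c$ in $L^1$, and so $\bar\kappa=1/b(\rho_c)$. It remains to compare curves with $\mathcal F(C)\ne0$.

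* In case (b), let $\Gamma_i$ be one of the two permeable components. Then (10) gives $\bar\beta(C)=m_i/F_i$ for all such curves.
* In case (c), use (10) with the index set that omits $j_0$. This gives $\bar\beta(C)=\langle\beta(\rho_0)\rangle_J$, with the same $J$ for both choices of $\beta$. The hypothesis finishes the proof. ∎

## 5. The limit velocity vanishes where the density jumps

By Lemma 8, $r$ takes finitely many values on $\mathcal R$.

**Lemma 9.** *If $\theta$ is a function of $r$ on $\mathcal R$, then $\theta v\in H^1_0(\Omega)$ and $\nabla(\theta v)=\theta\nabla v$.*

For the Frolov rule this is immediate, since $r$ is constant on $\mathcal R$. In general, Bernoulli's law forces two neighbouring curves of different densities to have nearly constant speed. We show that they then cannot separate to enclose different holes.

*Proof.* After removing a null set from $T$, we may assume on every curve that $r(C)$ depends only on $J(C)$ and that

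$$
p+\tfrac12r(C)|v|^2=H(C)\qquad\mathcal H^1\text{-a.e. on }C. \tag{11}
$$

On a.e. horizontal or vertical line $L$, the field $v$ is absolutely continuous, and a.e. point of $L\cap\{v\ne0\}$ lies in $\mathcal R$. Fix such a line and a point $x_0\in L$ with $s=|v(x_0)|>0$. We claim that

$$
r\text{ is constant on }L\cap\mathcal R\text{ near }x_0. \tag{12}
$$

Given (12), $\theta$ is a.e. constant on each component of $L\cap\{v\ne0\}$. So $\theta v$ is absolutely continuous on $L$, with derivative $\theta\,\partial_Lv$. The characterization of Sobolev functions by lines then gives $\theta v\in H^1(\mathbb R^2)$ with the stated gradient. It vanishes outside the Lipschitz domain $\Omega$, so it lies in $H_0^1(\Omega)$.

It remains to prove (12). Below, $c$ may depend on $s$, $\rho^*$ and $\Omega$.

**Step 1: local geometry.** Let $v_\delta(x)$ and $p_\delta(x)$ denote means over $B_{2\delta}(x)$. Put

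$$
e(\delta)=\sup_x\|\nabla v\|_{L^2(B_{7\delta}(x))},
$$

which tends to $0$ with $\delta$. Call $x$ *$\delta$-good* if $s/2\le|v_\delta(x)|\le2s$.

Let $\delta$ be small and let $x$ be $\delta$-good. Then $B_{2\delta}(x)\subset\Omega$. Otherwise $v$ would vanish on a fixed proportion of $B_{4\delta}(x)$, and Poincaré's inequality would give $|v_\delta(x)|\le ce(\delta)$.

Use coordinates $y$ centred at $x$ in which the mean of $\nabla\psi$ over $B_{2\delta}(x)$ is $(0,|v_\delta(x)|)$. The scaled embedding $H^2\subset C^0$ gives

$$
\big|\psi(y)-\psi(x)-|v_\delta(x)|y_2\big|\le c\,\delta e(\delta)\qquad\text{in }B_{2\delta}(x). \tag{13}
$$

By (8), $\delta^{-1}\int_{B_{2\delta}(x)}(|\nabla v|+|\nabla p|)\le ce(\delta)$. Polar coordinates and Poincaré's inequality therefore give a set of radii $\sigma\in(\delta,2\delta)$, of positive measure, for which

$$
|v-v_\delta(x)|+|p-p_\delta(x)|\le ce(\delta)\qquad\text{everywhere on }\partial B_\sigma(x). \tag{14}
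$$

Let $Q_x$ be the strip $\{|y_2|\le\delta/20\}$, and let $|t-\psi(x)|\le s\delta/100$. By (13), $\psi^{-1}(t)\cap B_{2\delta}(x)\subset Q_x$. By (13) and (14), $\psi-t$ is strictly monotone and changes sign on each of the two arcs of $\partial B_\sigma(x)\cap Q_x$. So it has exactly two zeros on the circle.

Now let $C\subset\psi^{-1}(t)$ be a curve that meets $B_\delta(x)$ and has diameter greater than $4\delta$. It has points inside and outside the circle, so it passes through both zeros. Its intersection with the closed disc is a single arc joining them within $Q_x$. Consequently:

> $(*)$ We have $\operatorname{dist}(x,C)\le\delta/20$, and the two components of $B_\delta(x)\setminus Q_x$ lie on opposite sides of $C$.

Indeed, the arc crosses $\{y_1=0\}$. It also divides the disc into two domains, and both the inside and the outside of $C$ meet the disc.

For a.e. radius, the circle avoids the exceptional set in (11). Thus (14) also gives

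$$
\big|p_\delta(x)+\tfrac12r(C)|v_\delta(x)|^2-H(C)\big|\le ce(\delta). \tag{15}
$$

**Step 2: curves through $L$ near $x_0$ are not small.** By the trace and Poincaré inequalities and the continuity of $v$ on $L$, there is a small $\delta_1>0$ such that

$$
|v_\delta(y)-v(x_0)|\le s/10 \tag{16}
$$

whenever $\delta\le\delta_1$, $x\in L\cap B_{\delta_1}(x_0)$ and $|y-x|\le5\delta$.

Suppose a curve $C$ through such an $x$ has diameter $5\delta\le5\delta_1$. Choose $y,z\in C$ with $|y-z|=5\delta$. By (16), Step 1 applies at $y$. In the coordinates of that step, one of the two crossing points $y+\xi\in C$ satisfies

$$
|\xi|>\delta,\qquad|\xi_2|\le\delta/20,\qquad\xi_1(y-z)_1\ge0 .
$$

Then $|y+\xi-z|^2>25\delta^2-\delta^2/2+\delta^2$, which contradicts the choice of $\delta$. Hence all these curves have diameter greater than $5\delta_1$.

**Step 3: neighbouring curves of different densities stay close.** Fix $\delta\le\delta_1$ smaller than the inradius of every hole. Take it so small that $e(\delta)$ is small in terms of $s$, $c$ and the least gap between distinct values of $r$.

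If (12) fails, there are curves $C,C'$ with $r(C)\ne r(C')$ through points $x_1,x_1'\in L\cap B_{\delta_1}(x_0)$ such that

$$
|x_1-x_1'|\le\delta/10,\qquad|\psi(x_1)-\psi(x_1')|\le s\delta/100 .
$$

Consider the closed set

$$
C_*=\{x\in C:\ x\text{ is }\delta\text{-good and }\operatorname{dist}(x,C')\le\delta/10\},
$$

which contains $x_1$. At any $x\in C_*$, Step 1 applies to both curves. In particular, $\operatorname{dist}(x,C')\le\delta/20$. Subtract (15) for the two curves, and compare the results at $x$ and $x_1$. This gives

$$
|r(C)-r(C')|\,\big||v_\delta(x)|^2-|v_\delta(x_1)|^2\big|\le ce(\delta).
$$

By (16) and the choice of $\delta$, we get $s/2<|v_\delta(x)|<2s$. Both conditions defining $C_*$ thus hold strictly. So $C_*$ is open in $C$, and $C_*=C$. By symmetry, $(*)$ holds for both curves at every $x\in C\cup C'$.

**Step 4: the curves enclose the same holes.** On $\mathbb R^2\setminus(C\cup C')$, let $\chi=1$ at points inside exactly one of the curves, and let $\chi=0$ elsewhere.

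By $(*)$, for each $x\in C\cup C'$ the function $\chi$ takes a single value on $B_\delta(x)\setminus Q_x$. This set omits an area of at most $\delta^2/5$ from the disc. So the sets belonging to two points at distance at most $\delta/10$ intersect. The value is therefore a constant $\chi_0$, independent of $x\in C\cup C'$.

Let $\operatorname{dist}(y,C\cup C')\ge\delta$, with nearest point $x$. Then $\chi$ is constant on $B_{|y-x|}(y)$. This disc meets $B_\delta(x)$ in a set containing a disc of diameter $\delta$, which cannot lie in $Q_x$. Hence $\chi(y)=\chi_0$.

Taking $y$ far away gives $\chi_0=0$. Taking $y$ in each hole gives $J(C)=J(C')$. Then $r(C)=r(C')$, a contradiction. This proves (12). ∎

## 6. A weighted energy identity

Put $\omega=\Delta\psi$. By Lemmas 8 and 9, $rv$ and $\hat\mu v$ lie in $H^1_0$, and

$$
\nabla(\hat\mu v)=\hat\mu\nabla v,\qquad\nabla(r|v|^2)=r\nabla|v|^2. \tag{17}
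$$

We also have the pointwise identity

$$
\tfrac12\nabla|v|^2-v\cdot\nabla v=\omega\nabla\psi. \tag{18}
$$

Together with (8), these give $\nabla H=r\omega\nabla\psi$. Thus $r\omega v=\nabla^\perp H$ is solenoidal. By Lemma 3(3), **$r\omega$ is a curve function**.

By (7), the measure

$$
\mathfrak n=\big(\mathfrak m-\tfrac12\hat\mu|Sv|^2dx\big)+\hat\mu\,\omega^2dx
$$

is a sum of two nonnegative measures.

**Lemma 10.** *Let $h$ be a bounded curve function and let $g=1+P(\bar\kappa h)$. Then*

$$
\int_{\overline\Omega} g\,d\mathfrak n+\int_\Omega\omega\big(h|v|^2+g\,r\,A\cdot\nabla\psi\big)\,dx=0. \tag{19}
$$

*Proof.* Put $W(C)=1+\oint_C|\omega||v|\,ds$. By (3) and Lemma 3(2), $\int W\,dC<\infty$. By Lemma 4, the left side of (19) is continuous in $h$ for the norm of $L^1(W\,dC)$. By Lemma 3(5), it suffices to treat $h\in\mathcal A$.

**The test function.** With $h_k$ as in (4),

$$
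\operatorname{div}(h_k\kappa_ku_k)=\nu_k\,\kappa_kA\cdot\nabla h_k .
$$

The functions $\kappa_kA\cdot\nabla h_k$ have mean zero and are bounded in $L^4$. Bogovskii's operator gives fields $X_k$, bounded in $W^{1,4}_0(\Omega)$, with these divergences. Along a subsequence, $X_k\to X$ uniformly.

The field $h_k\kappa_ku_k-\nu_kX_k$, extended by zero, is solenoidal in $\mathbb R^2$. Define $g_k$ by

$$
\nabla^\perp g_k=h_k\kappa_ku_k-\nu_kX_k,\qquad g_k=1\text{ on }\Omega_0 .
$$

Then $g_k\to g$ uniformly, and weakly in $W^{1,q}(\Omega)$ for all $q<\infty$.

Write $\xi^*=(-\xi_2,\xi_1)$, so that $\nabla g_k=h_k\kappa_ku_k^*-\nu_kX_k^*$. Since $\mu_k\kappa_k=1$ and $u_k\cdot u_k^*=0$,

$$
\mu_k\nabla g_k\to h\nabla\psi=\hat\mu\nabla g,\qquad
\frac{u_k\cdot\nabla g_k}{\nu_k}=X_k\cdot u_k^*\to X\cdot\nabla\psi, \tag{20}
$$

**strongly** in every $L^q$ with $q<\infty$. Since $w_k=u_k-\nu_kA$, it follows that

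$$
\frac{w_k\cdot\nabla g_k}{\nu_k}\rightharpoonup D:=X\cdot\nabla\psi-A\cdot\nabla g\qquad\text{in }L^2. \tag{21}
$$

The function $D$ vanishes outside $\mathcal R$. For $\tilde h\in\mathcal A$, (4) gives $\int\tilde h_kw_k\cdot\nabla g_k=0$, and hence $\int\tilde hD=0$. By Lemma 3(4),

$$
\int HD=0. \tag{22}
$$

**Passage to the limit.** Take $\varphi=g_kw_k/\nu_k$ in (6). The sequence $g_kw_k$ is bounded in $H^1_0$, so the force term tends to zero. By (20), the viscous term tends to

$$
\int g\,d\mathfrak m+\int\hat\mu\,Sv:(v\otimes\nabla g).
$$

Since $r_ku_k$ is solenoidal, the convective term equals

$$
-\int r_k\frac{|w_k|^2}2\,\frac{u_k\cdot\nabla g_k}{\nu_k}+\int g_kr_k(u_k\cdot\nabla A)\cdot w_k .
$$

By (20), it tends to

$$
-\int r\frac{|v|^2}2(D+A\cdot\nabla g)+\int gr(v\cdot\nabla A)\cdot v .
$$

By (21) and the strong convergence of $p_k$, the pressure term tends to $-\int pD$. The terms containing $D$ add up to $-\int HD$, which vanishes by (22). We obtain

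$$
\int g\,d\mathfrak m+\int\hat\mu\,Sv:(v\otimes\nabla g)-\int r\frac{|v|^2}2A\cdot\nabla g+\int gr(v\cdot\nabla A)\cdot v=0. \tag{23}
$$

**Simplification.** Both $A$ and $grv$ are solenoidal. Integrating by parts and using (17) and (18), the last two terms of (23) sum to

$$
\int gr\,A\cdot\big(\tfrac12\nabla|v|^2-v\cdot\nabla v\big)=\int gr\omega\,A\cdot\nabla\psi .
$$

For every $z\in H^1_0$ we have $\int Sv:\nabla z=\int\omega\,(\partial_2z_1-\partial_1z_2)$. Take $z=g\hat\mu v$ and use (17):

$$
\int\tfrac12g\hat\mu|Sv|^2+\int\hat\mu\,Sv:(v\otimes\nabla g)=\int g\hat\mu\,\omega^2+\int h\omega|v|^2 .
$$

Substituting these two identities into (23) gives (19). ∎

### Proof of Proposition 7

Define curve functions

$$
I(C)=\oint_C|v|\,ds,\qquad \alpha=-\bar\kappa\,r\,\mathcal F/I .
$$

By (9), there is $c_0>0$ such that each curve has $\mathcal F(C)=0$ or $|\mathcal F(C)|\ge c_0$. By the Cauchy–Schwarz inequality,

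$$
\frac{|\mathcal F(C)|}{I(C)}\le\frac{\mathcal F(C)^2}{c_0I(C)}\le\frac1{c_0}\oint_C\frac{|A|^2}{|v|}\,ds .
$$

So (3) gives

$$
M:=\int|\alpha|\,dC\le\frac{\rho^*}{c_0\mu_*}\|A\|_2^2<\infty .
$$

For $i\in\mathbb N$, put

$$
\alpha_i=\alpha1_{\{|\alpha|\le i\}},\qquad g=\exp(P\alpha_i),\qquad h=g\alpha_i/\bar\kappa .
$$

By Lemma 4, $g$ and $h$ are bounded curve functions, and $e^{-M}\le g\le e^M$ everywhere. Since $\nabla g=\bar\kappa h\nabla\psi$ and $g=1$ on $\Omega_0$, we have $g=1+P(\bar\kappa h)$. Thus (19) applies.

On $\mathcal R\cap\{|\alpha|\le i\}$, the second integrand in (19) equals

$$
g\,r\omega\Big(A\cdot\nabla\psi-\frac{\mathcal F}{I}|v|^2\Big).
$$

The factor $g\,r\omega$ is a curve function. The bracket, divided by $|v|$, has integral zero over each curve. By (3), this region contributes nothing. Therefore

$$
e^{-M}\mathfrak n(\overline\Omega)\le e^M\int_{\mathcal R\cap\{|\alpha|>i\}}r|\omega||A||v|\,dx .
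$$

The integrand is integrable, so the right side tends to zero as $i\to\infty$. Hence $\mathfrak n=0$.

It follows that $\Delta\psi=0$ in $\mathbb R^2$. Since $\psi$ has compact support, $v=0$. Then $\mathfrak m=\mathfrak n=0$, contradicting (7). This proves Proposition 7, and with it Theorems 1 and 2. ∎

## 7. Remark on regularity

The regularity statements of [HL] extend to the solutions of Theorem 1 by standard arguments. Let $k\ge1$, $\partial\Omega\in C^{k+1}$, $a\in H^{k+1/2}$ and $f\in H^{k-1}$.

If $\eta$ is continuous, then $\mu=b(\rho)\in C(\overline\Omega)$. The viscous term equals $\operatorname{div}(\mu Su-\mu_*\nabla u^T)$, whose coefficients are continuous and strongly elliptic. The $W^{1,q}$ solvability theory for such Stokes systems [DK] gives $u\in W^{1,q}$ for all $q<\infty$.

If moreover $\eta,b\in C^k$, write the equation as

$$
-\Delta u+\nabla(\Pi/\mu)=\mu^{-1}\big(f-\rho u\cdot\nabla u+Su\,\nabla\mu-\mu^{-1}\Pi\nabla\mu\big).
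$$

If $(u,\Pi)\in H^m\times H^{m-1}$ with $1\le m\le k$, then $\rho,\mu\in W^{1,\infty}\cap W^{m,q}$ for all finite $q$. So the right side lies in $H^{m-1}$. Stokes regularity and induction give $u\in H^{k+1}\subset W^{k,q}$.
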